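\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Pd}{\mathbb{P}}
\newcommand{\Ed}{\mathbb{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}

\begin{document}
\title{A shortcut away from home}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bernoulli Growth Random Walk attaches a leaf to its position with
probability $p$ before each of its steps. Figueiredo, Iacobelli, Oliveira, Reed
and Ribeiro proved that it has a deterministic positive speed for every
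$0<p\le 1$. We give a short, self-contained proof. Escape follows from the
gambler's ruin formula and a first moment count on a single level of the tree,
and positivity of the speed then needs no tail estimate. The argument also shows
that the tree around the walker converges to a one-ended random tree, which is
a chain of independent finite pieces.
\end{abstract}
\maketitle

\section{Introduction}

A random walk is usually handed the graph on which it moves. The Bernoulli
Growth Random Walk (BGRW) of Figueiredo, Iacobelli, Oliveira, Reed and Ribeiro
\cite{FIORR} makes its own. It has one parameter $0<p\le1$ and starts at a vertex
$X_0=x_0$ of a finite tree $T_0$. From the state $(T_t,X_t)$ it proceeds in two
stages:
\begin{enumerate}
\item an independent coin with success probability $p$ is tossed, and on success
a new vertex is joined to $X_t$; the resulting tree is $T_{t+1}$;
\item $X_{t+1}$ is drawn uniformly from the neighbors of $X_t$ in $T_{t+1}$.
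\end{enumerate}

The main theorem of \cite{FIORR} says that this walker has a positive speed,
however small $p$ is. We know of two routes to it. The original one reaches
polylogarithmic distances by an induction on scales, controls backtracking with
an auxiliary loop process, couples the distance with a biased walk on
$\mathbb Z$, and then analyzes empirical measures on the space of rooted trees.
Iacobelli, Ribeiro, Valle and Zuaznabar \cite{IRVZ} extended ballisticity to more
general growth rules. Building on these two papers, Ribeiro \cite{Rib} and Alves
and Ribeiro \cite{AR} obtained a renewal structure with tail bounds. The second
route is due to Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh
\cite{BCCLS}, who also allow a bias toward the root. They encode local times by
urns and by a branching Markov chain with infinitely many types, prove transience
by computing a quasi-stationary distribution for that chain, and then use cut
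times.

Here we give a proof with no induction on scales, no coupling, no auxiliary
branching process and no tail bound. It uses only textbook probability.

\subsection{Main results}

The first theorem is the main result of \cite{FIORR}. Its complete proof occupies
Sections \ref{sec:model}--\ref{sec:speed}.

\begin{theorem}[Positive speed]\label{thm:speed}
Let $0<p\le1$. There is a constant $c(p)\in(0,p]$ such that, from every finite
initial state $(T_0,x_0)$,
\[
\frac{\mathrm{dist}_{T_n}(X_n,x_0)}{n}\longrightarrow c(p)
\quad\text{almost surely.}
\]
\end{theorem}

Little more is needed for the two companion theorems of \cite{FIORR}. Let $\sT_*$
be the space of locally finite rooted trees up to isomorphism. Write $[T,z]$ for
the tree $T$ rooted at $z$, and $[T,z]_r$ for its ball of radius $r$ about $z$. A
function on $\sT_*$ is \emph{$r$-local} if it depends only on this ball.

\begin{theorem}[The tree around the walker]\label{thm:local}
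Let $0<p\le1$. There is a probability measure $P_p$ on $\sT_*$ such that, from
every finite initial state and for every $r\ge0$ and every bounded $r$-local
$\psi$,
\[
\frac1{n+1}\sum_{t=0}^n\psi([T_t,X_t])\longrightarrow\int\psi\,dP_p
\quad\text{almost surely.}
\]
\end{theorem}

\begin{theorem}[Properties of $P_p$]\label{thm:support}
Under $P_p$ the tree is almost surely infinite and one-ended, and the degree of
its root has an exponential tail. If $p<1$, then $P_p([T,z]_r=[S,x])>0$ for every
finite rooted tree $[S,x]$ of height $r\ge1$.
\end{theorem}

The 2017 preprint version of \cite{FIORR} asserts the last property for $p=1$ as
well, but it fails there; see Remark \ref{rem:pone}. That paper also proves
Theorems \ref{thm:speed} and \ref{thm:local} for certain infinite initial trees,
and we recover this extension in Section \ref{sec:infinite}.

\subsection{The idea and its sources}

The proof rests on two observations.
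\begin{enumerate}
\item Start the walker at a leaf, and suppose it is certain to reach the parent
of that leaf, which we regard as level $0$. By gambler's ruin, a vertex born at
level $k+1$ before then is entered from its parent $k$ times on average. Each
entry is a step from level $k$, and a step from level $k$ creates a vertex at
level $k+1$ with probability $p$. So the mean size of level $k+1$ is at least
$pk$ times itself, and is infinite when $k>1/p$. But a one-paragraph argument
shows that on average at most one vertex per level is visited. Hence the walker
can escape.
\item In every state, a step to a leaf is at least $p/2$ times as likely as a
step toward the root. This forces the walker to spend a positive fraction of its
time at leaves, and each such visit offers the same chance of escape.
\end{enumerate}

Several ingredients are borrowed. That the walker, watched along a fixed path,
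is a simple random walk is used in \cite{FIORR}. Counting edge crossings during
an excursion is the point of view of \cite{BCCLS}; we keep only the expectations.
The principle that visiting more than one vertex of a level on average forces
transience goes back to embedded branching processes, as in Collevecchio
\cite{Col}. Regeneration is classical \cite{LPP,SZ}, and for this model it
appears in \cite{Rib,BCCLS}. What we have not found in earlier work is the escape
argument of Section \ref{sec:escape} and the use of the second observation in
place of tail estimates.

\subsection{Organization}

Section \ref{sec:model} sets notation. Section \ref{sec:escape} proves that
escape is possible, and Section \ref{sec:speed} deduces Theorem \ref{thm:speed}.
Theorems \ref{thm:local} and \ref{thm:support} are proved in Section
\ref{sec:local}. Section \ref{sec:infinite} treats infinite initial trees, and
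Section \ref{sec:final} comments on the scope of the method.

\section{The model and its leaf times}\label{sec:model}

\subsection{Preliminaries}

Trees are locally finite and have at least one edge, so that the walker can
always move. We fix a root $o\in T_0$, which plays no role in the dynamics. The
\emph{level} $|v|$ of a vertex is its distance from $o$, and a \emph{leaf} is a
vertex with no children. \emph{Step $t$} is the passage from time $t$ to time
$t+1$; it is \emph{upward} if it leads to the parent of $X_t$. We write $d_t$ for
the degree of $X_t$ in $T_t$, and $\sF_t$ for the history up to time $t$.

The \emph{edge process} is the BGRW in which $T_0$ consists of $o$ and one child,
and $X_0$ is that child. Its law and expectation are $\Pd_*$ and $\Ed_*$. Put
\[
\tau:=\inf\{t:X_t=o\},\qquad \alpha:=\Pd_*(\tau=\infty).
\]

\subsection{Leaf times}

\begin{definition}
We call $t$ a \emph{leaf time} if $X_t$ is a leaf of $T_t$. A leaf time $t$ is a
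\emph{regeneration time} if the parent of $X_t$ is never visited after time $t$.
\end{definition}

Three facts are immediate from the rules.

\smallskip\noindent\textbf{(F1)} The first visit to a vertex outside $T_0$ is a
leaf time, because a vertex gains children only while the walker is on it.

\smallskip\noindent\textbf{(F2)} Given $\sF_t$, if $t$ is a leaf time, then the
evolution from time $t$ until the next visit to the parent of $X_t$ is a copy of
the edge process run until $\tau$. In particular,
\[
\Pd(t\text{ is a regeneration time}\mid\sF_t)=\alpha\,\Ind{t\text{ is a leaf time}}.
\]

\smallskip\noindent\textbf{(F3)} The walker creates a vertex and moves to it with
probability $p/(d_t+1)$, and it moves upward with probability at most $1/d_t$.
Hence
\[
\Pd(t+1\text{ is a leaf time}\mid\sF_t)\ \ge\ \frac{p}{2d_t}\ \ge\
\frac p2\,\Pd(\text{step $t$ is upward}\mid\sF_t).
\]

\section{Why the walker cannot always come back}\label{sec:escape}

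\begin{proposition}[Escape from a leaf]\label{prop:escape}
For every $0<p\le1$ we have $\alpha>0$.
\end{proposition}

Throughout this section we run the edge process until $\tau$. Fix an integer
$k>1/p$ and define three counts:
\begin{align*}
Z&:=\text{the number of leaf times $t<\tau$ with $|X_t|=k+1$},\\
N&:=\text{the number of vertices of level $k+1$ born at steps $t<\tau$},\\
D&:=\text{the number of steps $t<\tau$ from level $k$ to level $k+1$}.
\end{align*}

\begin{lemma}[Proof in \S\ref{ss:one}]\label{lem:one}
$\Ed_*Z\le1$.
\end{lemma}

\begin{lemma}[Proof in \S\ref{ss:ruin}]\label{lem:ruin}
If $\alpha=0$, then $\Ed_*Z\ge\frac{k}{k+1}\,\Ed_*N$ and $\Ed_*D=k\,\Ed_*N$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:escape}]
Suppose that $\alpha=0$. The two lemmas give $\Ed_*N\le2$. Also $\Ed_*N>0$, since
the walker may create a vertex and move to it $k$ times in a row. Each step from
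level $k$ creates a vertex of level $k+1$ with probability $p$, and $D$ counts
some of these steps. Therefore
\[
\Ed_*N=p\sum_{t\ge0}\Pd_*(t<\tau,\ |X_t|=k)\ \ge\ p\,\Ed_*D=pk\,\Ed_*N.
\]
This is impossible, because $pk>1$.
\end{proof}

\subsection{One leaf per level}\label{ss:one}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Let $L_t$ be the event that $t<\tau$ is a leaf time with $|X_t|=k+1$. Fix
$n\ge1$. For $0\le t\le n$, let $A_t$ be the event that $L_t$ occurs and the
parent of $X_t$ is not visited at times $t+1,\dots,t+n$. By (F2),
\[
\Pd_*(A_t)=\Pd_*(L_t)\,\Pd_*(\tau>n).
\]
On $A_t$ the walker spends the times $t+1,\dots,t+n$ in the subtree of $X_t$. The
only vertex of level $k+1$ in that subtree is $X_t$, and it is no longer a leaf,
since step $t$ was not upward. So $A_t$ excludes $L_s$ for $t<s\le n$, and it
implies $\tau>n$. Thus $A_0,\dots,A_n$ are disjoint subsets of $\{\tau>n\}$, and
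\[
\sum_{t=0}^n\Pd_*(L_t)\,\Pd_*(\tau>n)\le\Pd_*(\tau>n).
\]
Divide by $\Pd_*(\tau>n)\ge(p/2)^n>0$ and let $n\to\infty$.
\end{proof}

\subsection{Gambler's ruin}\label{ss:ruin}

\begin{proof}[Proof of Lemma \ref{lem:ruin}]
Fix $t$. On the event $\{t<\tau,\ |X_t|=k\}$, condition on $\sF_t$ and on a vertex
$v$ being born at step $t$, but not on the move that follows. Let $G_v$ be the
number of steps from the parent of $v$ to $v$ before $\tau$.

For $s\ge t$, let $Y_s$ be the level of the vertex nearest to $X_s$ on the path
from $o$ to $v$, so that $Y_t=k$. While $0<Y_s<k+1$, this level changes only when
the walker is on the path and moves to one of its two neighbors along it. These
two moves are equally likely, whatever else is attached to the path. So $Y$,
stopped on hitting $\{0,k+1\}$, is a bounded martingale, and it does stop because
$\tau<\infty$ almost surely. Hence $v$ is reached before $o$ with probability
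$k/(k+1)$.

After each entry into $v$ the walker returns to the parent of $v$, again because
$\tau<\infty$, and the same argument applies afresh. Consequently $G_v\ge j$ with
conditional probability $(k/(k+1))^j$, and $G_v$ has conditional mean $k$. Now
$D=\sum_vG_v$, and $Z\ge\sum_v\Ind{G_v\ge1}$ by (F1), where $v$ runs over the
vertices counted by $N$. Taking expectations and summing over the birth step $t$
proves both claims.
\end{proof}

\section{Regeneration and positive speed}\label{sec:speed}

\subsection{Leaves are visited often}

Let $\Lambda_n$ be the number of leaf times in $\{1,\dots,n\}$.

\begin{lemma}\label{lem:leaves}
If $T_0$ is finite, then $\liminf_n\Lambda_n/n\ge p/5$ almost surely.
\end{lemma}

\begin{proof}
Let $U_n$ count the upward steps among the first $n$. Every vertex outside $T_0$
on the path from $o$ to $X_n$ has been visited by time $n$, so (F1) gives
\[
n-2U_n=|X_n|-|X_0|\le\Lambda_n+|V(T_0)|.
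\]
By (F3), $\Lambda_n-\frac p2U_n$ is a submartingale with bounded increments. The
strong law for its martingale part gives $U_n\le\frac2p\Lambda_n+o(n)$ almost
surely. Hence $n\le(1+4/p)\Lambda_n+o(n)$, and $1+4/p\le5/p$.
\end{proof}

\subsection{Independent blocks}

Order the children of each vertex by age, breaking ties in $T_0$ arbitrarily.
Record step $t$ by a letter $\omega_t$ which says whether a vertex was born, and
whether the walker moved to the parent or to the $j$th child, and for which $j$.

\begin{lemma}\label{lem:blocks}
Consider an initial state from which there are almost surely infinitely many leaf
times, for instance a finite one. Then there are almost surely infinitely many
regeneration times $R_1<R_2<\cdots$. The blocks
\[
B_i:=(\omega_t:R_i\le t<R_{i+1}),\qquad i\ge1,
\]
are i.i.d., their law depends only on $p$, and their mean length $\mu$ is at most
$5/(p\alpha)$.
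\end{lemma}

\begin{proof}
Let $E_m$ be the event that some regeneration time exceeds $m$. By (F2),
$\Pd(E_m\mid\sF_t)\ge\alpha>0$ at every leaf time $t>m$. By L\'evy's zero-one law,
$\Pd(E_m\mid\sF_t)$ converges almost surely to the indicator of $E_m$. So every
$E_m$ occurs almost surely.

If $t$ is a regeneration time, the walker never again leaves the subtree of
$X_t$. In that case, $s<t$ is a regeneration time exactly when it is a leaf time
and the parent of $X_s$ is not visited during $[s,t]$. So an event of the form
$\{R_i=t,\,B_1=b_1,\dots,B_{i-1}=b_{i-1}\}$ is the intersection of an event in
$\sF_t$ with $\{t\text{ is a regeneration time}\}$. Given such an event, (F2)
shows that the word $(\omega_t,\omega_{t+1},\dots)$ is distributed as the record
of the edge process conditioned on $\tau=\infty$. The block $B_i$ is this word cut
at its first positive regeneration time. Thus the blocks are i.i.d., with a law
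that does not involve the initial state.

To bound $\mu$ we may therefore take $T_0$ finite. Let $K_n$ be the number of
regeneration times in $\{1,\dots,n\}$. By the strong law, $K_n/n\to1/\mu$ almost
surely, where $1/\infty=0$. Bounded convergence, (F2), Fatou's lemma and Lemma
\ref{lem:leaves} give
\[
\frac1\mu=\lim_n\frac{\Ed K_n}{n}=\alpha\lim_n\frac{\Ed\Lambda_n}{n}
\ge\frac{p\alpha}{5}.\qedhere
\]
\end{proof}

\subsection{Existence of the speed}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
Take $o=x_0$. The vertex $X_{R_{i+1}}$ lies in the subtree of $X_{R_i}$, and it
differs from $X_{R_i}$, which has ceased to be a leaf. So the increment
$|X_{R_{i+1}}|-|X_{R_i}|$, which is a function of $B_i$, lies between $1$ and the
length of $B_i$. Call its mean $\nu\in[1,\mu]$. By the strong law, almost surely
\[
R_i/i\to\mu\qquad\text{and}\qquad|X_{R_i}|/i\to\nu.
\]
For $R_i\le n<R_{i+1}$, the levels $|X_n|$ and $|X_{R_i}|$ differ by at most
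$R_{i+1}-R_i=o(i)$. Hence
\[
\frac{|X_n|}{n}\longrightarrow c(p):=\frac\nu\mu\ \ge\ \frac{p\alpha}{5}>0
\quad\text{almost surely.}
\]
Finally, $|X_n|\le|V(T_n)|=pn+o(n)$ almost surely, so $c(p)\le p$.
\end{proof}

\section{The tree around the walker}\label{sec:local}

\subsection{The limit measure}

A block, played from a leaf, builds a finite tree with two distinct marked
vertices: the \emph{entrance}, where the walker starts, and the \emph{exit},
where it ends. Take independent blocks $B'_0,B'_{-1},B'_{-2},\dots$ with the law
of $B_1$, and let $\ell$ be the length of $B'_0$. Chain together the trees of
$B'_{-1},B'_{-2},\dots$ by identifying the exit of $B'_{j-1}$ with the entrance of
$B'_j$. From the exit of $B'_{-1}$, play the first $s$ letters of $B'_0$, and let
$\Theta_s$ be the resulting tree, rooted at the walker. Define a probability
measure on $\sT_*$ by
\begin{equation}\label{eq:Pp}
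\int\psi\,dP_p:=\frac1\mu\,\Ed\sum_{s=0}^{\ell-1}\psi(\Theta_s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $i>r$ and $R_i\le t<R_{i+1}$. Each block gains at least one level, so $X_t$
lies in the subtree of $X_{R_{i-r}}$, at distance at least $r$ from its top. The
ball $[T_t,X_t]_r$ is therefore contained in that subtree, which was built by
$B_{i-r},\dots,B_{i-1}$ and the first $t-R_i$ letters of $B_i$. It follows that
\[
W_i:=\sum_{R_i\le t<R_{i+1}}\psi([T_t,X_t])
\]
is a fixed function of $(B_{i-r},\dots,B_i)$. The same function of
$(B'_{-r},\dots,B'_0)$ is the sum in \eqref{eq:Pp}. So $W_i$ is integrable, with
mean $\mu\int\psi\,dP_p$. Within each residue class of $i$ modulo $r+1$ the $W_i$
are i.i.d. Apply the strong law in each class, and use $R_i/i\to\mu$, to get the
theorem along the times $R_i$. The remaining times follow because $\psi$ is
bounded and $R_{i+1}-R_i=o(i)$.
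\end{proof}

By bounded convergence we also have, for bounded local $\psi$,
\begin{equation}\label{eq:mean}
\frac1{n+1}\sum_{t=0}^n\Ed\,\psi([T_t,X_t])\longrightarrow\int\psi\,dP_p.
\end{equation}

\begin{remark}
There are countably many sets of the form $\{[T,z]_r=[S,x]\}$, and every open set
of the local topology is a disjoint union of them. So the empirical measures
converge weakly to $P_p$ almost surely. Moreover, the transition kernel maps
$r$-local functions to $(r+1)$-local ones, so \eqref{eq:mean} shows that $P_p$ is
stationary.
\end{remark}

\subsection{Its properties}

We first check that any visit to a vertex has a fixed chance of being the last.
Ribeiro \cite{Rib} obtains a similar uniform bound by coupling.

\begin{lemma}\label{lem:last}
From every finite initial state, the walker never returns to $x_0$ with
probability at least $\delta:=p\alpha/3$.
\end{lemma}

\begin{proof}
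Take $o=x_0$. Let $\sigma\ge1$ be the first time at which the walker arrives
either at a leaf or by an upward step; the two cases exclude each other. Before
$\sigma$ the walker descends through vertices of $T_0$, by (F1), so
$\sigma\le|V(T_0)|$. Summing (F3) over the steps $t<\sigma$ shows that the first
case is at least $p/2$ times as likely as the second, so it has probability at
least $p/3$. In that case, $\sigma$ is a regeneration time with conditional
probability $\alpha$, and then $x_0$ is never revisited.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
\emph{One end.} The tree $\Theta_s$ is a one-sided infinite chain of finite trees
in which consecutive pieces share one vertex. It therefore has exactly one
infinite path starting at its root.

\emph{Degrees.} In the edge process every vertex starts with degree $1$ and gains
at most one neighbor per visit. So $d_t\ge k$ implies that time $t$ is at least
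the $k$th visit to $X_t$. Number the vertices in order of appearance; at most
$n+2$ exist by time $n$. By Lemma \ref{lem:last} and the strong Markov property,
each is visited $j$ or more times with probability at most $(1-\delta)^{j-1}$.
Thus
\[
\sum_{t=0}^n\Pd_*(d_t\ge k)\le(n+2)\sum_{j\ge k}(1-\delta)^{j-1},
\]
and \eqref{eq:mean} gives $P_p(\deg_T(z)\ge k)\le(1-\delta)^{k-1}/\delta$ for all
$k\ge1$.

\emph{Support.} Let $p<1$, and choose $y\in S$ at distance $r$ from $x$. Starting
at a leaf, which plays the role of $y$, the walker may build a copy of $S$ by a
depth-first tour, creating a vertex exactly when an edge is crossed for the first
time, and then walk to $x$ without creating any more. This takes a fixed number
$m$ of steps and has a fixed probability $q>0$. At the end, the rest of the tree
is at distance at least $r+1$ from the walker. Hence
\[
\Pd_*([T_{t+m},X_{t+m}]_r=[S,x])\ge q\,\Pd_*(t\text{ is a leaf time}).
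\]
Average over $t$. By \eqref{eq:mean}, Lemma \ref{lem:leaves} and Fatou's lemma,
$P_p([T,z]_r=[S,x])\ge qp/5$.
\end{proof}

\begin{remark}\label{rem:pone}
The support statement is false for $p=1$. Let $S$ be the path with consecutive
vertices $b,x,a,a'$, rooted at $x$, and suppose that $[T_t,X_t]_2=[S,x]$ with
$t\ge3$. In $T_t$, the vertex $b$ has degree $1$, while $x$ and $a$ have degree
$2$. The vertex $X_{t-1}$ has just gained a neighbor, so it is $a$. That new
neighbor has degree $1$, so it is $a'$. Then $T_t=S$, which is impossible because
$T_t$ has at least $t+2$ vertices. Hence $P_1([T,z]_2=[S,x])=0$.
\end{remark}

\section{Infinite initial trees}\label{sec:infinite}

Some hypothesis is needed when $T_0$ is infinite, since rapidly growing degrees
can carry the walker straight down $T_0$ forever. In \cite{FIORR}, a law of
$(T_0,x_0)$ is called \emph{$p$-escapable} if, almost surely, for every $m\ge1$
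there is a time $t$ at which $[T_t,X_t]_m$ is a path of length $m$ rooted at an
endpoint.

\begin{proposition}
Theorems \ref{thm:speed} and \ref{thm:local} hold for every $p$-escapable initial
law, with the same $c(p)$ and $P_p$.
\end{proposition}

\begin{proof}
The convergence statements used only Lemma \ref{lem:blocks}, so it suffices to
show that there are almost surely infinitely many leaf times. Recall L\'evy's
conditional Borel--Cantelli lemma: if $E_t\in\sF_t$, then almost surely infinitely
many $E_t$ occur if and only if $\sum_t\Pd(E_{t+1}\mid\sF_t)=\infty$.

Work on the event that there are finitely many leaf times. By this lemma and
(F3), almost surely $\sum_t1/d_t<\infty$ and only finitely many steps are upward.
So $d_t\to\infty$, and infinitely many vertices are visited. The times in the
definition of escapability have $d_t=1$, so there are finitely many of them, and
one of them serves for arbitrarily large $m$. At that time the tree is a ray, so
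all degrees in $T_0$ are at most $2$. But then $d_t\le2$ at the first visit to
each vertex, contradicting $d_t\to\infty$. The event therefore has probability
zero.
\end{proof}

\section{Final comments}\label{sec:final}

Proposition \ref{prop:escape} is proved by contradiction, so our bound
$c(p)\ge p\alpha/5$ is not explicit in $p$. The authors of \cite{FIORR} remark that
their method yields $c(p)\ge\exp(-Cp^{-C})$ for small $p$. Nor do we recover the
tail bounds and central limit theorems of \cite{Rib,AR,BCCLS}, since we control
only the mean length of a block.

\begin{problem}
Turn the count in Section \ref{sec:escape} into an explicit lower bound on
$\alpha$.
\end{problem}

The count is nevertheless sharp in one respect. Give the parent weight $\rho$ and
each child weight $1$ in the walker's choice, and suppose that $\alpha=0$. Lemma
\ref{lem:one} still holds, and in Lemma \ref{lem:ruin} the mean $k$ of $G_v$
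becomes $g_k=\rho^{-1}+\dots+\rho^{-k}$. The mean number $n_k$ of vertices born at
level $k$ before $\tau$ is then positive and bounded in $k\ge2$. Counting the
upward steps from level $k$ as well as the downward ones gives
$n_{k+1}=p\,(g_kn_{k+1}+g_{k-1}n_k)$ for $k\ge2$. This is incompatible with
boundedness when $2p\lim_kg_k>1$. So escape is possible whenever $\rho<1+2p$,
which is exactly the transient range found in \cite{BCCLS}.

\end{document}
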